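\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,stmaryrd,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ZZ}{\llbracket Z^2\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The initial conditions of the dynamical $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic $\Phi^4_3$ equation is known to be globally well-posed for initial conditions of H\"older regularity above $-2/3$. We show that it is pathwise globally well-posed in $L^1+B^{-2/3}_{3,3}$, which is exactly the space of initial values of the solutions whose nonlinear part is cube integrable. We then remove every assumption at time zero: the adapted solutions are in bijection with the solutions of the deterministic cubic heat equation on $(0,\infty)$. Finally, we give a necessary and sufficient deterministic criterion for the convergence of solutions. It contains a bounded correction term, which cannot be omitted.
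\end{abstract}
\maketitle

\section{Introduction}
This paper determines the initial conditions from which one can start the renormalized $\Phi^4_3$ equation
\begin{equation}\label{eq:phi}
\cL\phi=-\phi^3+\xi,\qquad \cL=\partial_t-\Delta+1,\qquad (t,x)\in(0,\infty)\times\bT^3,
\end{equation}
driven by a space-time white noise $\xi$ on the unit torus.

Hairer \cite{Hai} and Catellier and Chouk \cite{CC} constructed local solutions for data in the H\"older--Besov space $\cC^{-\gamma}$, $\gamma<2/3$. Mourrat and Weber \cite{MW} proved global existence, with a bound that is independent of the data; see \cite{GH,MoW,DHYZ,CG} for extensions, in particular to infinite volume. Jagannath and Perkowski \cite{JP} found a multiplicative transform that gives an elementary proof of global well-posedness for data in $Z(0)+\cC^{3/2-\epsilon}$, where $Z$ is the stationary solution of $\cL Z=\xi$. To our knowledge, no well-posedness result for \eqref{eq:phi} goes beyond the spaces $\cC^{-\gamma}$ with $\gamma<2/3$. Within the H\"older scale there is a reason for this: Chevyrev, Oh and Wang \cite{COW} proved norm inflation for $\gamma\ge2/3$ for the deterministic equation
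\begin{equation}\label{eq:w}
\cL w=-w^3 .
\end{equation}
Yet \eqref{eq:w} can be started from far more singular objects. These include integrable functions \cite{BF}, measures that satisfy a capacity condition \cite{BP}, data that are infinite on large sets \cite{GV}, and Gaussian fields of any regularity above $-1$ \cite{CM}.

We show that the noise neither removes nor adds any initial condition. Theorem~\ref{thm:X} gives pathwise global well-posedness in $L^1+B^{-2/3}_{3,3}$. This space contains scaling supercritical data, and it is exactly the set of initial values of the solutions with $\phi-Z\in L^3_{t,x}$. Theorem~\ref{thm:all} assumes nothing at time zero. It states that every solution $w$ of \eqref{eq:w} on $(0,\infty)$, of any sign, serves as the initial condition of a solution $\phi^w$ of \eqref{eq:phi}, and that every adapted solution arises from a unique $w$. One might then expect that $\phi^{w_n}\to\phi^w$ if and only if $w_n\to w$. Theorem~\ref{thm:cont} proves this for data that are bounded below, disproves it in general, and gives the correct criterion.

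The proofs combine the transform of \cite{JP} with scaling. At time $t$ a solution has size at most $t^{-1/2}$, and the noise is a perturbation of relative size $t^{1/4}$. Hence an expansion to second order around $w$ leaves an error that vanishes as $t\to0$. The second order term is critical, since each dyadic time interval may contribute an amount of order one to its mean. The main point is that the damping in the linearized equation makes these contributions summable.

Section~\ref{sec:pos} contains the pathwise estimates, Section~\ref{sec:X} treats data in $L^1+B^{-2/3}_{3,3}$, and Section~\ref{sec:all} contains the classification. Some open directions are listed in Section~\ref{sec:ext}. The Gaussian estimates and the counterexample are in the appendices.

\paragraph{\textit{Notation:}} The symbol $\lesssim_a$ denotes an inequality up to a constant that depends on $a$, and $\simeq$ denotes two such inequalities. We write $\norm{\cdot}_p$ for the norm of $L^p(\bT^3)$, $\langle f\rangle$ for the spatial mean, and $P_t=e^{t(\Delta-1)}$, with kernel $\mathsf p_t$. Throughout, $\alpha=11/20$ and $\beta=7/5$.

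\section{Solutions at Positive Times}\label{sec:pos}
Let $\xi$ be defined on $\R\times\bT^3$, let $\xi_\delta$ be a mollification in space, and let $Z_\delta$ be the stationary solution of $\cL Z_\delta=\xi_\delta$. Equation \eqref{eq:phi} stands for the limit of
\begin{equation}\label{eq:ren}
\cL\phi_\delta=-\phi_\delta^3+(3a_\delta-3b_\delta)\phi_\delta+\xi_\delta,
\end{equation}
where $a_\delta=\E Z_\delta^2$ and $b_\delta$ is the usual logarithmic counterterm. Put $\ZZ=\lim(Z_\delta^2-a_\delta)$.

We use the transform of \cite[Section 2 and Appendix A]{JP}, with the stochastic trees of \cite{CC,MWX} taken stationary in time as in \cite[Section 2]{BDFT}. It provides random fields $\Z=(Z,\ZZ,J,Q,Z_0,Z_1)$ such that $\cL J=\ZZ$ and, for all $T$ and all small $\epsilon>0$,
\begin{gather*}
Z,Z_0,Z_1\in C_T\cC^{-1/2-\epsilon},\qquad \ZZ\in C_T\cC^{-1-\epsilon},\\
J\in C_T\cC^{1-\epsilon},\qquad Q\in C_T\cC^{1/2-\epsilon}\cap C_T^{1/4-\epsilon}L^\infty .
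\end{gather*}
Here $C_TE=C([0,T],E)$. In these spaces $\Z$ is the limit in probability of fields $\Z_\delta$ built from $\xi_\delta$. For $\delta>0$, the function $\phi=Z+Q+e^{-3J}u$ solves \eqref{eq:ren} if and only if
\begin{equation}\label{eq:u}
\cL u=\cN(u):=-e^{-6J}u^3-6\nabla J\cdot\nabla u+Z_2u^2+Z_1u+Z_0,
\end{equation}
where $Z_2=-3e^{-3J}(Z+Q)$. (In the notation of \cite{JP}, $Q=e^{-3J}Y-\cL^{-1}\llbracket Z^3\rrbracket$, and $Z_2$ is read off from the equation for $u$ given there.) By \cite[Theorem 2.1]{JP}, equation \eqref{eq:u} with data in $\cC^\beta$ has a unique solution up to blow-up of the $\cC^\beta$ norm, and this solution is continuous in the data and in $\Z$.

By a \emph{solution} of \eqref{eq:phi} we mean $\phi=Z+Q+e^{-3J}u$, where $u\in C((0,\infty),\cC^\beta)$ satisfies \eqref{eq:u}. Nothing is required at $t=0$. The estimates in this section are deterministic. Their constants may depend on $T$ and $\Z$, and are uniform over bounded sets of $\Z$. The choice $\Z=0$ gives \eqref{eq:w}.

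\subsection{Scaled norms and a priori bounds}
For $\tau\in(0,1]$, let $\Delta^\tau_j$ be the Littlewood--Paley blocks with the frequency variable multiplied by $\sqrt\tau$. Set
\[
\norm f_{\gamma,p,\tau}=\sup_{j\ge-1}2^{j\gamma}\norm{\Delta^\tau_jf}_p\quad(\gamma\ne0),\qquad \norm f_{0,p,\tau}=\norm f_p .
\]
Up to constants these norms increase with $\gamma$ and $p$, and comparable values of $\tau$ give comparable norms. They are Besov norms on a dilated torus, so the standard estimates \cite[Chapter 2]{BCD} hold uniformly in $\tau$. For $\gamma\le\gamma'$, $1/p=1/p_1+1/p_2$ and $r\in(0,1]$,
\begin{equation}\label{eq:besov}
\begin{aligned}
\norm{fg}_{\gamma,p,\tau}&\lesssim\norm f_{\gamma,p_1,\tau}\norm g_{\gamma',p_2,\tau}&&(\gamma+\gamma'>0),\\
\norm{f^2}_{\beta,p,\tau}&\lesssim\norm f_\infty\norm f_{\beta,p,\tau},\\
\norm{\nabla f}_{\gamma-1,p,\tau}&\lesssim\tau^{-1/2}\norm f_{\gamma,p,\tau}&&(\gamma\neq1),\\
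\norm{P_{r\tau}f}_{\gamma',p,\tau}&\lesssim r^{(\gamma-\gamma')/2}\norm f_{\gamma,p,\tau},\\
\norm f_{\gamma,\infty,\tau}&\lesssim\tau^{\gamma/2}\norm f_{\cC^\gamma}&&(\gamma<0).
\end{aligned}
\end{equation}
In particular, for $i=0,1,2$,
\begin{equation}\label{eq:coef}
\norm{Z_i}_{-\alpha,\infty,\tau}\lesssim\tau^{-3/10},\qquad
\tau\norm{\nabla J\cdot\nabla f}_{-\alpha,p,\tau}\lesssim\tau^{2/5}\norm f_{\beta,p,\tau}.
\end{equation}
The next two lemmas are proved at the end of the section.

\begin{lem}[Schauder estimate]\label{lem:lin}
Let $p\in[1,\infty]$, $0\le\eta\le K$, $\rho\ge0$ and $s'\le s+\tau$. Let $d$ be bounded in $\cC^\beta$ and solve $\cL d=-Wd+g$ on $[s,s']$, where $W$ is continuous and
\[
0\le\tau W\le K,\qquad \tau\norm{g(t)}_{-\alpha,p,\tau}\le\eta\norm{d(t)}_{\beta,p,\tau}+\rho .
\]
Let $d_0$ solve $\cL d_0=-Wd_0$ with $d_0(s)=d(s)$. Then, for $t=s+r\tau\in(s,s']$,
\[
\norm{d(t)}_{\beta,p,\tau}\lesssim_Kr^{-\beta/2}(\norm{d(s)}_p+\rho),\qquad
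\norm{d(t)-d_0(t)}_p\lesssim_K\eta\norm{d(s)}_p+\rho .
\]
\end{lem}

\begin{lem}[Coming down from infinity]\label{lem:down}
Let $u$ solve \eqref{eq:u} on $(s,t]\subset(0,T]$. Then, for $p\in[1,\infty]$ and $0<\tau\le\frac{t-s}2\wedge1$,
\[
\norm{u(t)}_\infty\lesssim(t-s)^{-1/2},\qquad \norm{u(t)}_{\beta,p,\tau}\lesssim1+\norm{u(t-\tau)}_p .
\]
\end{lem}

The first bound is known \cite{MoW,Bai}; we include a short proof by the scaling method of \cite{CG}. The lemma rules out blow-up. It also bounds $\cN(u)$ in $\cC^{-\alpha}$, locally in time. Since $\beta<2-\alpha$, the Arzel\`a--Ascoli theorem shows that the solutions of \eqref{eq:u} form a compact subset of $C((0,\infty),\cC^\beta)$. In the same way, solutions that start at times $s_n\to0$, or that belong to fields $\Z_n\to\Z$, have a subsequence converging to a solution.

\subsection{Stability down to time zero}
Part (i) of the next result is related to the bounds for the linearized equation in \cite{DHYZ}.

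\begin{prop}\label{prop:stab}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] Any two solutions of \eqref{eq:u} on $(0,\infty)$ satisfy $\norm{u(t)-u'(t)}_p\lesssim\norm{u(s)-u'(s)}_p$ for $0<s\le t\le T$.
\item[(ii)] Let $K\ge1$, $\kappa>0$, and let $\tilde u\in C((0,1],\cC^\beta)$ satisfy
\[
\norm{\tilde u(t)}_{\beta,\infty,t}\le Kt^{-1/2},\qquad \norm{(\cL\tilde u-\cN(\tilde u))(t)}_{-\alpha,p,t}\le Kt^{\kappa-1}.
\]
Then exactly one solution $u$ on $(0,\infty)$ satisfies $\liminf_{t\to0}\norm{u(t)-\tilde u(t)}_1=0$. For this solution, $\norm{u(t)-\tilde u(t)}_p\lesssim_{K,\kappa}t^\kappa$ on $(0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a solution on $[s,1]$ with
\begin{equation}\label{eq:size}
\norm{u(t)}_{\beta,\infty,t}\lesssim t^{-1/2}.
\end{equation}
Let $\tilde u$ obey the same bound, and let $f=\cL\tilde u-\cN(\tilde u)$ satisfy $\norm{f(t)}_{-\alpha,p,t}\le\rho_0t^{\kappa-1}$. Then $d=u-\tilde u$ solves $\cL d=-Wd+g$ with
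\[
W=e^{-6J}(u^2+u\tilde u+\tilde u^2)\ge0,\qquad g=-6\nabla J\cdot\nabla d+(Z_2(u+\tilde u)+Z_1)d-f .
\]
By \eqref{eq:coef}, Lemma~\ref{lem:lin} applies on $[\tau,2\tau\wedge1]$ with $\eta\lesssim\tau^{1/5}$. Since $\norm{d_0}_p$ is nonincreasing, on this interval
\[
\norm{d(t)}_p\le(1+C\tau^{1/5})\norm{d(\tau)}_p+C\rho_0\tau^\kappa .
\]
The product of the factors $1+C\tau^{1/5}$ over $\tau=s,2s,4s,\dots\le1$ is bounded independently of $s$. Hence
\begin{equation}\label{eq:stab}
\norm{d(t)}_p\lesssim\norm{d(s)}_p+\rho_0t^\kappa,\qquad s\le t\le1 .
\end{equation}
Solutions on $(0,\infty)$ satisfy \eqref{eq:size} by Lemma~\ref{lem:down}. Taking $\rho_0=0$, and using steps of length one after time one, we obtain (i).

For (ii), let $u^s$ be the solution with $u^s(s)=\tilde u(s)$. By Duhamel's formula and \eqref{eq:besov}, the quantity $n(r)=s^{1/2}\sup_{r'\le r}\norm{u^s(s+r's)}_{\beta,\infty,s}$ satisfies $n(r)\lesssim K+r^{1/40}(1+n(r))^3$. Thus $n(c)\lesssim K$ for some $c>0$ that does not depend on $s$. This gives \eqref{eq:size} on $[s,(1+c)s]$, and Lemma~\ref{lem:down} gives it at later times. By \eqref{eq:stab}, $\norm{u^s(t)-\tilde u(t)}_p\lesssim t^\kappa$. Any limit point of $u^s$ as $s\to0$ is a solution with the required bound, and uniqueness follows from (i) with $p=1$.
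\end{proof}

\subsection{Recentering the transform}
Near time zero we want the transform to be close to the identity. Put $\bar J(t)=P_tJ(0)$, $\bar Q(t)=P_tQ(0)$ and
\[
I=J-\bar J,\qquad R=Q-e^{-3I}\bar Q,\qquad v=\bar Q+e^{-3\bar J}u .
\]
Then
\begin{equation}\label{eq:v}
\phi=Z+R+e^{-3I}v,\qquad \cL I=\ZZ,\qquad I(0)=0 .
\end{equation}
The Leibniz rule gives $\cL u-\cN(u)=e^{3\bar J}(\cL v-F(v))$, where, with $\hat v=v-\bar Q$,
\begin{align*}
F(v)&=-e^{-6I}\hat v^3-6\nabla I\cdot\nabla\hat v+e^{3\bar J}Z_2\hat v^2+e^{-3\bar J}Z_0\\
&\quad+\big(Z_1+3\bar J-9|\nabla\bar J|^2-18\nabla I\cdot\nabla\bar J\big)\hat v\\
&=:-e^{-6I}v^3-6\nabla I\cdot\nabla v+A_2v^2+A_1v+A_0 .
\end{align*}
Here $A_2=-3e^{-3I}(Z+R)$. The functions $\bar Q$ and $e^{\pm3\bar J}$ are bounded in $\norm\cdot_{\beta,\infty,t}$. Therefore Proposition~\ref{prop:stab} holds with $(v,F)$ in place of $(u,\cN)$.

We say that $f$ has \emph{order} $\theta$ in regularity $\gamma$, and write $f\in O_\gamma(\theta)$, if $\norm{f(t)}_{\gamma,\infty,t}\lesssim_\epsilon t^{\theta-\epsilon}$ on $(0,1]$ for every $\epsilon>0$. By \eqref{eq:besov}, orders add under products, and a gradient lowers the order by $1/2$. Duhamel's formula gives $I\in O_{4/5}(1/2)$. Moreover $\nabla\bar J=P_t\nabla J(0)\in O_\beta(0)$, and $Q-\bar Q\in O_0(1/4)$ by the space-time regularity of $Q$. Hence
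\begin{equation}\label{eq:orders}
\begin{gathered}
I\in O_{4/5}(\tfrac12),\qquad\nabla I\in O_{-1/5}(0),\qquad R\in O_0(\tfrac14),\\
Z,A_1\in O_{-\alpha}(-\tfrac14),\qquad A_2+3Z\in O_{-\alpha}(\tfrac14),\qquad A_0\in O_{-\alpha}(-\tfrac12).
\end{gathered}
\end{equation}

\subsection{Proof of the Schauder estimate and the a priori bounds}
\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $n(r)=\norm{d(s+r\tau)}_{\beta,p,\tau}$ and $e(r)=\norm{(d-d_0)(s+r\tau)}_p$. By Duhamel's formula,
\begin{align*}
n(r)&\lesssim r^{-\beta/2}\norm{d(s)}_p+\int_0^r(r-q)^{-(\alpha+\beta)/2}(Kn(q)+\rho)\,dq,\\
e(r)&\lesssim K\int_0^re(q)\,dq+\int_0^r(r-q)^{-\alpha/2}(\eta n(q)+\rho)\,dq .
\end{align*}
As $\alpha+\beta<2$, the singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} gives the bound for $n$. We insert it into the second line and apply Gronwall's inequality to bound $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
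Consider an interval of length $\tau\le1$ on which $|u|\lesssim\tau^{-1/2}$. By \eqref{eq:besov} and \eqref{eq:coef}, Lemma~\ref{lem:lin} applies there to $d=u$, with $W=e^{-6J}u^2$, $\eta\lesssim\tau^{1/5}$ and $\rho\lesssim1$. So the second bound follows from the first.

For the first bound we may increase $s$ slightly and assume that $u$ is continuous on $[s,t]$. Let $L$ be the maximum of $(t'-s)^{1/2}\norm{u(t')}_\infty$, attained at $t_0$. Set $M=\norm{u(t_0)}_\infty$ and $\tau=M^{-2}=(t_0-s)/L^2$. If $L$ is large, then $\tau\le1$ and $|u|\le(1-L^{-2})^{-1/2}M$ on $[t_0-\tau,t_0]$. On this interval Lemma~\ref{lem:lin} gives $|u-d_0|\le\mu M$, where $\mu\lesssim\tau^{1/5}+M^{-1}$ tends to zero as $L\to\infty$. Wherever $|d_0|\ge M/2$ we then have $W\ge cM^2$, with $c=c(\Z,T)>0$. The maximum principle for $d_0$ yields
\[
1\le\mu+\max\big\{\tfrac12,\,e^{-c}(1-L^{-2})^{-1/2}\big\},
\]
which is false for large $L$.
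\end{proof}

\section{Global Solutions: The Brezis--Friedman Class}\label{sec:X}
Let $\cX=L^1+B^{-2/3}_{3,3}$. On $B^{-2/3}_{3,3}$ we use the equivalent norm $\norm{Pg}_{L^3}$, where $Pg(t)=P_tg$ and $L^3=L^3(\R_+\times\bT^3)$. Smooth functions are dense in $\cX$, and $\cC^{-\gamma}\subset\cX$ for $\gamma<2/3$. Our pathwise result is as follows.

\begin{thm}\label{thm:X}
The following statements hold almost surely.
\begin{enumerate}
\item[(i)] For every $\phi_0\in\cX$ there is a unique solution $\phi=\Phi(\phi_0)$ such that $\phi-Z\in L^3((0,1)\times\bT^3)$ and $\phi(t)\to\phi_0$ as distributions when $t\to0$.
\item[(ii)] Every solution with $\phi-Z\in L^3((0,1)\times\bT^3)$ equals $\Phi(\phi_0)$ for some $\phi_0\in\cX$.
\item[(iii)] $\Phi(\phi_0)\in C([0,\infty),\cX)\cap C((0,\infty),\cC^{-\alpha})$ depends continuously on $(\phi_0,\Z)$, and
\[
\sup_{t\le T}\norm{\Phi(\phi_0)(t)-\Phi(\phi_0')(t)}_1\lesssim_{\Z,T}\norm{\phi_0-\phi_0'}_1 .
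\]
\end{enumerate}
In particular, the solutions of \eqref{eq:ren} with data converging to $\phi_0$ in $\cX$ converge in probability to $\Phi(\phi_0)$.
\end{thm}

Let $\cS$ be the set of all classical solutions of \eqref{eq:w} on $(0,\infty)\times\bT^3$. It is compact for locally uniform convergence. Comparison with spatially constant solutions gives
\begin{equation}\label{eq:wbound}
|w(t)|\le(e^{2t}-1)^{-1/2}\le(2t)^{-1/2},\qquad w\in\cS .
\end{equation}
We first treat $\Z=0$ by the classical $L^1$ method of \cite{BF,BP}. An elliptic counterpart of $\cX$ appears in \cite{GM}.

\begin{lem}\label{lem:det}
Every $w\in\cS\cap L^3$ belongs to $C([0,\infty),\cX)$, and $w\mapsto w(0)$ is a bijection from $\cS\cap L^3$ onto $\cX$. Its inverse $\Psi$ is continuous, and bounded on bounded sets, with values in $L^3\cap C([0,\infty),\cX)$.
\end{lem}

\begin{proof}
Integrating $\partial_t(P_tw(s+t))$ gives
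\[
w(s)=\int_0^\infty P_tw^3(s+t)\,dt+2\int_0^\infty(1-\Delta)P_tw(s+t)\,dt .
\]
The first integral is a bounded linear map of $w^3(s+\cdot)\in L^1_{t,x}$ into $L^1$. The second is a bounded linear map of $w(s+\cdot)\in L^3$ into $B^{-2/3}_{3,3}$, by Hilbert's inequality and the bound $\norm{P_r(1-\Delta)P_tf}_3\lesssim(r+t)^{-1}\norm f_3$. Thus $w\in C([0,\infty),\cX)$, with continuous dependence on $w\in L^3$. By Duhamel's formula,
\begin{equation}\label{eq:duh}
\norm{w(t)-P_tw(0)}_1\to0\qquad(t\to0).
\end{equation}
Now let $w,w'\in\cS\cap L^3$ and $w(0)-w'(0)=f+g$, with $f\in L^1$ and $g\in B^{-2/3}_{3,3}$. The function $y=w-w'-Pg$ tends to $f$ in $L^1$ as $t\to0$, and
\[
\cL y+w^3-(w'+Pg)^3=w'^3-(w'+Pg)^3 .
\]
We multiply by $\operatorname{sgn}y$ and integrate. Kato's inequality and $|a^3-b^3|\ge|a-b|^3/4$ give
\[
\tfrac14\norm{w-w'-Pg}_{L^3}^3\le\norm f_1+3\norm{Pg}_{L^3}\big(\norm{w'}_{L^3}+\norm{Pg}_{L^3}\big)^2 .
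\]
This proves uniqueness, boundedness (take $w'=0$), and uniform continuity on bounded sets. Existence follows by approximation with smooth data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
By \eqref{eq:v}, $\phi-Z$ is cube integrable near $t=0$ if and only if $v$ is. Let $y$ be a cube integrable solution of either $\cL y=F(y)$ or \eqref{eq:w}. For $t\le1$ there is $\tau\in[t/4,t/2]$ with $\norm{y(t-\tau)}_3\lesssim t^{-1/3}$. Lemma~\ref{lem:down} then gives $\norm{y(t)}_{\beta,3,t}\lesssim t^{-1/3}$. In the norm $\norm\cdot_{-\alpha,1,t}$, the five terms of
\[
F(y)+y^3=(1-e^{-6I})y^3-6\nabla I\cdot\nabla y+A_2y^2+A_1y+A_0
\]
have orders $-\frac12,-\frac56,-\frac{11}{12},-\frac7{12},-\frac12$ by \eqref{eq:orders}. Their sum is therefore $O(t^{1/13-1})$.

So a cube integrable solution of either equation is an approximate solution of the other. Proposition~\ref{prop:stab}(ii), applied with $\Z$ and with $0$, pairs it with a unique solution of the other equation such that $\norm{v(t)-w(t)}_1\lesssim t^{1/13}$. Both members of the pair are cube integrable, because
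\[
\norm{v-w}_3^3\le\norm{v-w}_1\norm{v-w}_\infty^2\lesssim t^{1/13-1}.
\]
The pairing is thus a bijection between the cube integrable solutions of the two equations. By \eqref{eq:v} and \eqref{eq:orders},
\begin{equation}\label{eq:pair}
\norm{\phi(t)-Z(t)-w(t)}_1\lesssim t^{1/13},
\end{equation}
with a constant that depends only on $\Z$ and $\norm w_{L^3}$. Hence $\phi(t)\to Z(0)+w(0)$ in $\cX$. Lemma~\ref{lem:det} now gives (i) and (ii), with $w=\Psi(\phi_0-Z(0))$.

Let $(\phi^n_0,\Z_n)\to(\phi_0,\Z)$. The corresponding $w_n$ converge to $w$, and \eqref{eq:pair} holds uniformly in $n$. Every limit point of the $\phi_n$ on $(0,\infty)$ is a solution satisfying \eqref{eq:pair}, so it equals $\Phi(\phi_0)$ by Proposition~\ref{prop:stab}(i). Compactness gives convergence away from $t=0$, and \eqref{eq:pair} gives uniform convergence in $\cX$ near $t=0$. For the Lipschitz bound, let $s\to0$ in Proposition~\ref{prop:stab}(i) and use \eqref{eq:pair} and \eqref{eq:duh}.
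\end{proof}

Being a limit of classical solutions, $\Phi(\phi_0)(t)$ depends only on the noise in $(0,t)$. Let $\theta_s\xi=\xi(s+\cdot)$. For fixed $s>0$, almost surely every solution satisfies
\begin{equation}\label{eq:flow}
\phi(s+\cdot)=\Phi(\phi(s))[\theta_s\xi].
\end{equation}
Indeed, solve \eqref{eq:u} with coefficients $\Z_\delta$ from the value $u(s)$ at time $s$. Along a subsequence, the resulting classical solutions of \eqref{eq:ren} converge to the left side by \cite[Theorem 2.1]{JP} and to the right side by Theorem~\ref{thm:X}.

\section{All Solutions: A Second Order Expansion}\label{sec:all}
We now drop the integrability at time zero. Convergence in probability of solutions refers to the Polish space $C((0,\infty),\cX)$. For solutions driven by the same noise this is, by compactness, the same as locally uniform convergence of $\phi-Z$ in probability. Let $(\cF_t)$ be a complete filtration such that $\xi|_{(0,t)}$ is $\cF_t$-measurable and $\xi|_{(t,\infty)}$ is independent of $\cF_t$.

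\begin{thm}\label{thm:all}
\begin{enumerate}
\item[(i)] For every $w\in\cS$, the solutions $\Phi(w(s))$ converge in probability as $s\to0$ to an adapted solution $\phi^w$. We have $\phi^{\Psi(\phi_0)}=\Phi(\phi_0)$ for $\phi_0\in\cX$. If $\phi^w=\phi^{w'}$ almost surely, then $w=w'$.
\item[(ii)] For every adapted solution $\phi$, the functions $\Psi(\phi(s))$ converge in probability as $s\to0$ to an $\cF_{0+}$-measurable $w\in\cS$, and $\phi=\phi^w$. No other $\cF_{0+}$-measurable $w$ satisfies this identity.
\end{enumerate}
In particular, $w\mapsto\phi^w$ is a bijection from $\cS$ onto the set of solutions that are adapted to the filtration generated by $\xi|_{(0,\infty)}$.
\end{thm}

In (ii), the random $w$ is substituted into a jointly measurable version of $\phi^w$. The dependence on $w$ is governed by a deterministic function $m_w$. It is defined in \eqref{eq:m} below and is bounded on $(0,1]\times\bT^3$, uniformly in $w$.

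\begin{thm}\label{thm:cont}
\begin{enumerate}
\item[(i)] For $w_n,w\in\cS$, we have $\phi^{w_n}\to\phi^w$ in probability if and only if
\begin{equation}\label{eq:crit}
\lim_{t\to0}\limsup_{n\to\infty}\norm{(w_n+m_{w_n})(t)-(w+m_w)(t)}_\infty=0 .
\end{equation}
\item[(ii)] Let $(\phi_0^n)\subset\cX$ be bounded in $\cX$, or bounded below by a constant. Then $\Phi(\phi_0^n)$ converges in probability if and only if $\Psi(\phi^n_0)$ converges locally uniformly on $(0,\infty)\times\bT^3$ to some $w$. In that case the limit is $\phi^w$.
\item[(iii)] There are smooth $\phi_0^n$ such that $\Psi(\phi_0^n)\to0$ locally uniformly, while $\Phi(\phi_0^n)$ does not converge in probability to $\Phi(0)$.
\end{enumerate}
\end{thm}

For example, let $\phi_0\colon\bT^3\to[0,\infty]$ be any measurable function. Then $\Psi(\phi_0\wedge n)$ increases with $n$, so $\Phi(\phi_0\wedge n)$ converges by (ii).

\subsection{The expansion}
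For $w\in\cS$ let $\cL_w=\cL+3w^2$, and note that $\cL_ww=2w^3$. Let $G_w(t,r)$ be the propagator of $\cL_w$. We write its kernel as $G_w(z,z')$, with $z=(t,x)$ and $z'=(r,y)$, and set it to zero unless $0<r<t$. Put
\[
X_0=Z-PZ(0),\qquad \ell(t)=\int_0^t\int_s^\infty\norm{\mathsf p_r}_2^2\,dr\,ds .
\]
Then $\ell'(t)=\E(P_tZ(0))^2$ and $\ell(t)\lesssim t^{1/2}$. With $\mathbb I_2$ the double Wiener--It\^o integral, define
\begin{gather*}
U_w(z)=\int(G_w-G_0)(z,z')\,\xi(dz'),\qquad D_w(z)=\int(G_0^2-G_w^2)(z,z')\,dz',\\
V_w(z)=-3\,\mathbb I_2(\mathsf k_w(z;\cdot,\cdot)),\qquad
\mathsf k_w(z;z_1,z_2)=\int G_w(z,z')w(z')G_w(z',z_1)G_w(z',z_2)\,dz',
\end{gather*}
and
\begin{equation}\label{eq:m}
m_w(t)=3\ell(t)w(t)+\int_0^tG_w(t,r)g_w(r)\,dr,\qquad g_w=3wD_w-6\ell w^3 .
\end{equation}
Our approximation to $\phi^w-X_0$ is
\[
\Xi_w=w+m_w+U_w+V_w .
\]

The function $m_w$ is continuous in $w$ only for a finer topology. Let $B$ be a stationary Brownian motion on $\bT^3$ with generator $\Delta$, and write $\mathbf E$ for its expectation. Set
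\[
h_s(w)=\mathbf E\exp\Big(-3\int_s^1w^2(r,B_r)\,dr\Big),\qquad \omega_w(s)=h_s(w)-h_0(w).
\]
Functionals of this kind also underlie the fine trace of Dynkin and Kuznetsov \cite{DK}. We have $\omega_w(s)\downarrow0$ as $s\downarrow0$, and by the Feynman--Kac formula
\begin{equation}\label{eq:omega}
\omega_w(s)=\int_0^s\mathbf E\Big[3w^2(r,B_r)e^{-3\int_r^1w^2(q,B_q)dq}\Big]dr\simeq\int_0^s\norm{G_w(1,r)w^2(r)}_1\,dr .
\end{equation}
We say that $w_n\to w$ \emph{finely} if $w_n\to w$ locally uniformly and $h_0(w_n)\to h_0(w)$. This defines a separable metrizable topology on $\cS$, with three properties that we will use.
\begin{itemize}
\item By the stationarity of $B$, we have $w(s+\cdot)\to w$ finely as $s\to0$.
\item Convergence in $L^2((0,1)\times\bT^3)$ implies fine convergence, since $|h_0(w)-h_0(w')|\le3\int_0^1\norm{w^2-w'^2}_1\,dr$.
\item For any sequence $r_j\downarrow0$, the set
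\begin{equation}\label{eq:compact}
\{w\in\cS:\omega_w(r_j)\le1/j\text{ for all }j\}
\end{equation}
is finely compact. Indeed, for locally uniform convergence the $h_s$ with $s>0$ are continuous, so $h_0$ is upper semicontinuous and the set is closed. On it $h_{r_j}\to h_0$ uniformly, so the two topologies agree there.
\end{itemize}

The following estimates are proved in Appendix~\ref{app:gauss}.

\begin{lem}\label{lem:gauss}
Let $z=(t,x)$ with $t\in(0,1]$, and let $w,w',w_n\in\cS$.
\begin{enumerate}
\item[(a)] With universal constants, $\norm{U_w(z)}_{L^2(\Omega)}\lesssim t^{-1/4}$ and $\norm{V_w(z)}_{L^2(\Omega)}+|m_w(z)|\lesssim1$.
\item[(b)] If $|w-w'|\le M$ on $(0,1]\times\bT^3$, then
\[
\norm{(U_w-U_{w'})(z)}_{L^2(\Omega)}+\norm{(V_w-V_{w'})(z)}_{L^2(\Omega)}+|(m_w-m_{w'})(z)|\lesssim_Mt^{1/4}.
\]
\item[(c)] If $w_n\to w$ locally uniformly, then $U_{w_n}(z)\to U_w(z)$ and $V_{w_n}(z)\to V_w(z)$ in $L^2(\Omega)$. If $w_n\to w$ finely, then also $m_{w_n}(t)\to m_w(t)$ in $L^1$.
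\end{enumerate}
\end{lem}

\begin{prop}\label{prop:exp}
There is a function $\pi$, with $\pi(M)\to0$ as $M\to\infty$, such that the following holds. If $\phi_0$ is smooth, $w=\Psi(\phi_0)$ and $\phi^w=\Phi(\phi_0)$, then
\begin{align}
\sup_{t\le1}\bP\big(\norm{(\phi^w-X_0-\Xi_w)(t)}_\infty>Mt^{1/5}\big)&\le\pi(M),\label{eq:exp}\\
\bP\big(\sup_{t\le1}t^{1/3}\norm{(\phi^w-X_0-w)(t)}_\infty>M\big)&\le\pi(M).\label{eq:exp0}
\end{align}
\end{prop}

\begin{proof}
We show that $\tilde v=w+v_1+v_2$ is an approximate solution of $\cL v=F(v)$, where
\[
v_1=U_w-PZ(0),\qquad v_2=m_w+V_w+3Iw .
\]

\emph{Step 1: equations for $v_1$ and $v_2$.} The field $X=X_0+U_w=Z+v_1$ solves $\cL_wX=\xi$ with $X(0)=0$. Hence
\begin{equation}\label{eq:v1}
\cL_wv_1=-3w^2Z .
\end{equation}
Let $X_\delta$ be the same field for the noise $\xi_\delta$. Then $a_\delta-\E X_\delta^2\to\ell'+D_w$, with a bound $Ct^{-1/2}$ that is uniform in $\delta$, by \eqref{eq:G} and dominated convergence. Moreover $\cL_wm_w=3w(\ell'+D_w)$ and $m_w(0)=0$, because $\cL_w(\ell w)=\ell'w+2\ell w^3$. The chaos decomposition therefore shows that the solution of $\cL_wy=-3w(X_\delta^2-a_\delta)$, $y(0)=0$, converges to $m_w+V_w$. At positive times, $v_{1,\delta}\to v_1$ in $\cC^\beta$ by \eqref{eq:v1} and Schauder estimates. Consequently
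\[
\cL_w(m_w+V_w)=-3w(\ZZ+2Zv_1+v_1^2).
\]
Since $\cL_w(Iw)=2Iw^3+w(\ZZ-I)-2\nabla I\cdot\nabla w$, we find
\begin{equation}\label{eq:v2}
\cL_wv_2=-6Zwv_1-3wv_1^2+6Iw^3-3Iw-6\nabla I\cdot\nabla w .
\end{equation}
In particular $v_1,v_2\in C((0,1],\cC^\beta)$.

\emph{Step 2: orders.} We claim that $v_1\in O_\beta(-1/4)$ and $v_2\in O_\beta(0)$, with random constants that are bounded in probability uniformly in $\phi_0$. Let $3\le p<\infty$ and $\epsilon>0$. By Lemma~\ref{lem:gauss}(a) and hypercontractivity, the sum of
\[
s^{1/4+\epsilon}\norm{U_w(s)}_p+s^\epsilon\norm{(m_w+V_w)(s)}_p
\]
over dyadic $s\le1$ has uniformly bounded expectation. Also $PZ(0)\in O_0(-1/4)$, $Iw\in O_0(0)$ and $\norm{w(t)}_{\beta,\infty,t}\lesssim t^{-1/2}$. Given $t$, choose a dyadic $s\in(t/4,t/2]$ and apply Lemma~\ref{lem:lin} to \eqref{eq:v1} on $[s,t]$, with $W=3w^2$ and $\eta=0$. This gives $\norm{v_1(t)}_{\beta,p,t}\lesssim t^{-1/4-\epsilon}$. Bernstein's inequality $\norm f_\infty\lesssim t^{-3/(2p)}\norm f_{\beta,p,t}$, with $p$ large, yields $v_1\in O_0(-1/4)$. Lemma~\ref{lem:lin} with $p=\infty$ then gives $v_1\in O_\beta(-1/4)$. The right side of \eqref{eq:v2} is now in $O_{-\alpha}(-1)$, and the same argument gives $v_2\in O_\beta(0)$.

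\emph{Step 3: the residual.} By \eqref{eq:v1} and \eqref{eq:v2},
\begin{align*}
F(\tilde v)-\cL\tilde v={}&-3w(2v_1v_2+v_2^2)-(v_1+v_2)^3-(e^{-6I}-1+6I)\tilde v^3+6I(\tilde v^3-w^3)\\
&-6\nabla I\cdot\nabla(v_1+v_2)+(A_2+3Z)\tilde v^2-3Z(\tilde v^2-w^2-2wv_1)\\
&+A_1\tilde v+A_0+3Iw .
\end{align*}
By \eqref{eq:orders} and Step 2, each term is in $O_{-\alpha}(-3/4)$. So Proposition~\ref{prop:stab}(ii) applies with $p=\infty$ and $\kappa=1/5$.

Let $v$ correspond to $\Phi(\phi_0)$. By the proof of Theorem~\ref{thm:X} and \eqref{eq:duh}, $v(t)-P_t(\phi_0-Z(0))\to0$ in $L^1$. The same holds for $\tilde v$ along dyadic times, almost surely, by Lemma~\ref{lem:gauss}(b) with $w'=0$; here we use that $w$ is bounded. Thus $v$ is the solution provided by Proposition~\ref{prop:stab}(ii), and $\norm{v(t)-\tilde v(t)}_\infty\lesssim t^{1/5}$. The constant depends only on $\Z$ and on the constants of Step 2. Finally,
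\[
\phi^w-X_0-\Xi_w=R+e^{-3I}(v-\tilde v)+(e^{-3I}-1+3I)\tilde v-3I(v_1+v_2)
\]
is $O(t^{1/5})$ in $L^\infty$, and $\Xi_w-w\in O_0(-1/4)$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}(i) and Theorem~\ref{thm:cont}}
\emph{Construction.} Let $w,w'\in\cS$ have smooth initial values and let $t\le1$. By Proposition~\ref{prop:stab}(i) and \eqref{eq:exp}, outside an event of probability $2\pi(M)$,
\begin{equation}\label{eq:cauchy}
\sup_{t\le t'\le T}\norm{\phi^w(t')-\phi^{w'}(t')}_1\lesssim_{\Z,T}Mt^{1/5}+\norm{\Xi_w(t)-\Xi_{w'}(t)}_1 .
\end{equation}
If $w_n\to w$ finely, then $\E\norm{\Xi_{w_n}(t)-\Xi_w(t)}_1\to0$ by Lemma~\ref{lem:gauss}. Suppose that the $w_n$ have smooth initial values. Choosing first $M$, then $t$, then $n$ in \eqref{eq:cauchy}, we see that $\phi^{w_n}$ is Cauchy in probability. Its limit $\phi^w$ is an adapted solution and does not depend on the sequence. We may take $w_n=w(s_n+\cdot)$ with $s_n\to0$, so $\phi^w$ is defined for every $w\in\cS$.

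The bounds \eqref{eq:exp} and \eqref{eq:exp0} pass to the limit by lower semicontinuity. Hence \eqref{eq:cauchy} holds on all of $\cS$, and
\begin{equation}\label{eq:fine}
w_n\to w\text{ finely}\quad\Longrightarrow\quad\phi^{w_n}\to\phi^w\text{ in probability}.
\end{equation}
Approximating $\phi_0\in\cX$ by smooth functions, we get $\phi^{\Psi(\phi_0)}=\Phi(\phi_0)$ from Lemma~\ref{lem:det} and Theorem~\ref{thm:X}.

\emph{The criterion is sufficient.} Assume \eqref{eq:crit}. Passing to a subsequence, we may suppose that $w_n\to w'$ locally uniformly. The functions $m_{w_n}$ and $m_w$ are uniformly bounded, so $w'-w$ is bounded. Lemma~\ref{lem:gauss} and \eqref{eq:crit} then give
\[
\lim_{t\to0}\limsup_{n\to\infty}\E\norm{\Xi_{w_n}(t)-\Xi_w(t)}_1=0,
\]
and we conclude by \eqref{eq:cauchy}.

\emph{The criterion is necessary.} Let $\Theta$ lie in the Wiener chaoses of order at most two. Then $\E\Theta^4\le81(\E\Theta^2)^2$. By the Paley--Zygmund inequality, $\bP(|\Theta|>\lambda)<1/144$ implies $|\E\Theta|\le2\lambda$. Fix $M$ with $\pi(M)<10^{-3}$, and suppose that $\phi^{w_n}\to\phi^w$. For fixed $t$ and large $n$, \eqref{eq:exp} gives
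\[
\bP\big(\norm{\Xi_{w_n}(t)-\Xi_w(t)}_\infty>3Mt^{1/5}\big)<1/144 .
\]
Since $\E\Xi_w=w+m_w$, the upper limit in \eqref{eq:crit} is at most $6Mt^{1/5}$. This proves Theorem~\ref{thm:cont}(i).

\emph{Injectivity.} If $\phi^w=\phi^{w'}$, then \eqref{eq:crit} holds with $w_n=w'$. Thus $w-w'$ is bounded, and $\norm{m_w(t)-m_{w'}(t)}_\infty\to0$ by Lemma~\ref{lem:gauss}(b). Using \eqref{eq:crit} again, $\norm{w(t)-w'(t)}_\infty\to0$ as $t\to0$. The maximum principle gives $w=w'$, which completes the proof of Theorem~\ref{thm:all}(i).

\emph{Proof of Theorem~\ref{thm:cont}(ii).} For $w=\Psi(\phi^n_0)$, let $\mu$ be the measure on $(0,1)\times\bT^3$ with density $\int G_w((1,x),\cdot)\,dx\le1$. By \eqref{eq:omega} and H\"older's inequality,
\[
\omega_w(s)\lesssim s^{1/3}\Big(\int|w|^3d\mu\Big)^{2/3}.
\]
If the data are bounded in $\cX$, the integral is bounded by Lemma~\ref{lem:det}. If $\phi_0^n\ge-M$ with $M\ge0$, then $w\ge-M$, and $\cL_ww=2w^3$ gives
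\[
2\int_{\{r>s\}}w^3d\mu=\langle w(1)-G_w(1,s)w(s)\rangle\le1+M .
\]
So $\int|w|^3d\mu$ is again bounded. In both cases the $\Psi(\phi_0^n)$ lie in one set of the form \eqref{eq:compact}. If they converge, then so does $\Phi(\phi_0^n)$ by \eqref{eq:fine}. If $\Phi(\phi_0^n)$ converges, then by \eqref{eq:fine} and injectivity they have only one limit point. Part (iii) is proved in Appendix~\ref{app:ex}. \qed

\subsection{Proof of Theorem~\ref{thm:all}(ii)}
By \eqref{eq:fine} there is a version $\phi^w[\xi]$ that is jointly measurable in $w$ and $\xi|_{(0,\infty)}$. Let $\phi$ be an adapted solution and put $w^s=\Psi(\phi(s))$. This is independent of the noise after time $s$, so by \eqref{eq:flow}
\begin{equation}\label{eq:restart}
\phi(s+\cdot)=\phi^{w^s}[\theta_s\xi]\qquad\text{almost surely}.
\end{equation}
Below, $s$ and $s'$ run through an arbitrary sequence in $(0,1/2)$ that tends to zero.

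\emph{Tightness.} The function $\psi=\phi-Z$ satisfies $|\psi(t)|\lesssim_\Z t^{-1/2}$ on $(0,2]$. For the noise $\theta_s\xi$ we have $X_0(t)=Z(s+t)-P_tZ(s)$, and $\norm{P_tZ(s)}_\infty\lesssim_\Z t^{-1/3}$. Thus \eqref{eq:exp0} and \eqref{eq:restart} give
\[
3\norm{w^s(t)^2-\psi(s+t)^2}_\infty\le L_st^{-5/6},\qquad t\le1,
\]
where the family $(L_s)$ is bounded in probability. Suppressing the argument $B$, we have $\omega_w(r)=\mathbf E[e^{-3\int_r^1w^2}(1-e^{-3\int_0^rw^2})]$, and we define $\omega_\psi$ by the same formula. Since $1-e^{-a-b}\le1-e^{-a}+b$ for $a,b\ge0$,
\[
\omega_{w^s}(r)\le e^{6L_s}\big(\omega_\psi(s+r)+6L_sr^{1/6}\big),\qquad r<1/2 .
\]
Almost surely $\omega_\psi(r)\to0$ as $r\to0$, and $\omega_{w^s}(r)\to0$ for each fixed $s$. Therefore $\sup_s\bP(\omega_{w^s}(r)>\eta)\to0$ as $r\to0$, for every $\eta>0$. By the compactness of \eqref{eq:compact}, the $w^s$ are tight in the fine topology.

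\emph{Convergence.} Let $\dist\le1$ be a metric for $C((0,\infty),\cX)$. For deterministic $w,w'$ set
\[
\varrho(w,w')=\E\dist(\phi^w,\phi^{w'}),\qquad e_r(w)=\E\dist(\phi^w[\xi],\phi^w[\theta_r\xi]).
\]
The function $\varrho$ is finely continuous, and it is positive off the diagonal by injectivity. Any measurable function of $\xi$ is a limit in probability of continuous cylinder functions, and $\theta_r$ preserves the law of $\xi$. Hence $e_r(w)\to0$ as $r\to0$. This convergence is uniform on finely compact sets, since $|e_r(w)-e_r(w')|\le2\varrho(w,w')$.

For $s'<s$, both $w^s$ and $w^{s'}$ are $\cF_s$-measurable. By independence, \eqref{eq:restart} and tightness,
\[
\E\varrho(w^s,w^{s'})=\E\dist\big(\phi^{w^s}[\theta_s\xi],\phi^{w^{s'}}[\theta_s\xi]\big)
\le\E\dist(\phi(s+\cdot),\phi(s'+\cdot))+\E e_{s-s'}(w^{s'})\to0 .
\]
On a compact set, $\varrho$ is bounded below outside any neighborhood of the diagonal. So $(w^s)$ is Cauchy in probability for the fine metric. Being tight, it converges to an $\cF_{0+}$-measurable $w\in\cS$. Finally,
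\[
\E\dist(\phi(s+\cdot),\phi^w[\xi])\le\E\varrho(w^s,w)+\E e_s(w)\to0,
\]
so $\phi=\phi^w$.

If also $\phi=\phi^{w'}$ with $w'$ measurable for $\cF_{0+}$, then $\E\varrho(w,w')=0$ and $w=w'$. In particular the limit does not depend on the sequence. For the filtration generated by $\xi|_{(0,\infty)}$, Blumenthal's zero-one law shows that $w$ is deterministic. \qed

\section{Possible extensions}\label{sec:ext}
We close with some questions that are not settled here.
\begin{itemize}
\item \textbf{Describing $\cS$:} Theorem~\ref{thm:all} reduces the classification of solutions to a deterministic problem. For positive solutions on the whole space that problem is solved by the initial traces of \cite{GV}. We do not know an explicit description of all solutions that change sign.
\item \textbf{Anticipating data:} Theorem~\ref{thm:X} allows data that depend on the future noise, whereas Theorem~\ref{thm:all} uses independence. We do not know a classification of all solutions for a fixed realization of $\xi$.
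\item \textbf{Rougher noise and infinite volume:} The boundedness of $m_w$ is a borderline feature of white noise in dimension three. For rougher noise we expect that $w$ must be corrected before it can label a solution. On $\R^3$ one would need a weighted form of Proposition~\ref{prop:stab}.
\end{itemize}

\appendix
\section{Estimates for the terms of the expansion}\label{app:gauss}
\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
(a) By \eqref{eq:wbound} and the Feynman--Kac formula, $(r/t)^{3/2}G_0\le G_w\le G_0$. Thus
\begin{equation}\label{eq:G}
0\le(G_0-G_w)(z,z')\le\frac32\,\frac{t-r}t\,G_0(z,z').
\end{equation}
Since $\norm{\mathsf p_{t-r}}_2^2\lesssim(t-r)^{-3/2}$, this gives $\E U_w(z)^2\lesssim t^{-1/2}$ and $0\le D_w(z)\lesssim t^{-1/2}$.

The covariance of $X_0$ is $\Sigma(z,z')=\int_0^r\mathsf p_{t+r-2q}(x-y)\,dq$ for $r\le t\le1$. It satisfies
\[
\Sigma(z,z')\lesssim|x-y|^{-1},\qquad \Sigma(z,z')\lesssim\varkappa(t,r):=(t-r)^{-1/2}-(t+r)^{-1/2}.
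\]
We have $|\mathsf k_w|\le\mathsf k_*$, where $\mathsf k_*$ is defined with $G_0$ in place of $G_w$ and $r^{-1/2}$ in place of $w(z')$. Using $\int\mathsf p_\tau(y)|y|^{-2}dy\lesssim\tau^{-1}$, and writing $z''=(r',y')$,
\[
\norm{\mathsf k_*(z)}_{L^2}^2=\iint\frac{G_0(z,z')G_0(z,z'')\Sigma(z',z'')^2}{\sqrt{rr'}}\,dz'dz''
\lesssim\int_0^t\!\int_0^t\frac{dr\,dr'}{\sqrt{rr'}\,(2t-r-r')} .
\]
The last integral is finite and independent of $t$. This bounds $V_w$.

For $m_w$, the pointwise bound $|g_w|\lesssim t^{-1}$ is not integrable, so we have to use the damping. Duhamel's formula reads
\begin{equation}\label{eq:GD}
(G_0-G_w)(z,z_1)=3\int G_w(z,z')w^2(z')G_0(z',z_1)\,dz' .
\end{equation}
Together with $G_0^2-G_w^2\le2G_0(G_0-G_w)$, it gives
\[
D_w(z)\le6\int G_w(z,z')\Sigma(z,z')w^2(z')\,dz'\lesssim\int_0^t\varkappa(t,r)\,\big[G_w(t,r)w^2(r)\big](x)\,dr .
\]
The integral $\int_q^\infty r^{-1/2}\varkappa(r,q)\,dr$ is finite, and by scaling it does not depend on $q$. Since $G_w(t,r)G_w(r,q)=G_w(t,q)$, we obtain for $s\le t$
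\[
\int_0^sG_w(t,r)(|w|D_w)(r)\,dr\lesssim\int_0^s\!\int_q^sr^{-1/2}\varkappa(r,q)\,dr\;G_w(t,q)w^2(q)\,dq\lesssim\int_0^sG_w(t,q)w^2(q)\,dq .
\]
Also $\ell|w|^3\lesssim w^2$. Therefore
\begin{equation}\label{eq:key}
\int_0^sG_w(t,r)|g_w(r)|\,dr\lesssim\int_0^sG_w(t,r)w^2(r)\,dr\le\frac13,
\end{equation}
where the last step uses $\cL_w1\ge3w^2$. As $\ell|w|\lesssim1$, this bounds $m_w$.

(b) We have $|w^2-w'^2|\lesssim Mt^{-1/2}$, so the Feynman--Kac formula gives
\[
|G_w-G_{w'}|(z,z')\lesssim_Mt^{1/2}\,\frac{t-r}t\,G_w(z,z').
\]
This gains a factor $t^{1/2}$ over \eqref{eq:G}. Hence $\E(U_w-U_{w'})^2\lesssim_Mt^{1/2}$, $|\mathsf k_w-\mathsf k_{w'}|\lesssim_Mt^{1/2}\mathsf k_*$ and $|D_w-D_{w'}|\lesssim_M1$. The last bound implies $|g_w-g_{w'}|\lesssim_Mt^{-1/2}$. With \eqref{eq:key} we get $|m_w-m_{w'}|\lesssim_Mt^{1/2}$.

(c) Locally uniform convergence implies $G_{w_n}\to G_w$ pointwise. By dominated convergence, with the majorants from (a), $U_{w_n}(z)$ and $V_{w_n}(z)$ converge in $L^2(\Omega)$, and $g_{w_n}\to g_w$ pointwise. So the part of the integral in \eqref{eq:m} over $[s,t]$ converges for each $s>0$. By \eqref{eq:key}, \eqref{eq:omega} and $\exp(3\int_t^1\norm{w}_\infty^2)\le t^{-3/2}$, the part over $(0,s)$ has $L^1$ norm $\lesssim t^{-3/2}\omega_{w_n}(s)$. Under fine convergence $\omega_{w_n}(s)\to\omega_w(s)$, which tends to zero with $s$.
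\end{proof}

\section{The correction does not vanish}\label{app:ex}
\begin{proof}[Proof of Theorem~\ref{thm:cont}(iii)]
Fix an integer $k\ge3$, and for $N\in\mathbb N$ set
\[
W(t,x)=\sum_{n\in\{1,k,k+1\}}e^{-4\pi^2n^2t}\cos(2\pi nx_1),\qquad W_N(t,x)=e^{-t}NW(N^2t,Nx).
\]
Consider the equation
\[
w(t)=\eta W_N(t)-\int_0^tP_{t-r}\big(w^3-\langle w^3\rangle\big)(r)\,dr+\int_t^\infty e^{r-t}\langle w^3(r)\rangle\,dr
\]
for continuous $1/N$-periodic functions, with the norm $\sup N^{-1}e^{N^2t}|w(t,x)|$. On $1/N$-periodic functions of mean zero, $P_t$ has norm $\lesssim e^{-4\pi^2N^2t}$ in $L^\infty$. So for small $\eta>0$, independent of $N$, the contraction principle gives a solution $w=w_N$ with
\[
|w_N-\eta W_N|\lesssim\eta^3Ne^{-N^2t}.
\]
It belongs to $\cS$, its initial value is $\eta W_N(0)$ plus a constant, and $w_N\to0$ locally uniformly.

Since $\int_0^\infty\norm{w}_\infty^2\,dt\lesssim\eta^2$, we have $G_w=(1+O(\eta^2))G_0$. With \eqref{eq:GD} and $\int_0^t\varkappa(t,r)\,dr\lesssim t^{1/2}$, this gives
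\[
g_w(z)=\eta^3\Big(18W_N(z)\int(G_0\Sigma)(z,z')W_N^2(z')\,dz'-6\ell(t)W_N^3(z)\Big)+O\big(\eta^5N^3t^{1/2}e^{-N^2t}\big).
\]
The bracket is $O(N^3t^{1/2}e^{-N^2t})$. We insert this into \eqref{eq:m}, rescale by $(N^2,N)$, and let $N\to\infty$ by dominated convergence. In the limit $\mathsf p$ becomes the kernel $\bar{\mathsf p}$ of $e^{t\Delta}$ on $\R^3$, and $\ell(t)$ becomes $4c_0t^{1/2}$, with $c_0=(8\pi)^{-3/2}$. We use $\bar{\mathsf p}_a\bar{\mathsf p}_b=(4\pi(a+b))^{-3/2}\bar{\mathsf p}_{ab/(a+b)}$ and exchange the two time integrals. For each $t\in(0,1]$ we obtain
\[
\liminf_{N\to\infty}\langle m_{w_N}(t)\rangle\ge e^{-t}\eta^3\mathfrak m_k-C_k\eta^5,\qquad
\mathfrak m_k=\int_0^\infty\big\langle W(r)^2\,(\Lambda_r-24c_0r^{1/2})W(r)\big\rangle\,dr .
\]
Here $\Lambda_r$ is the Fourier multiplier whose symbol at frequency $n$ is
\[
18c_0\int_r^\infty\!\int_0^r(t'-q)^{-3/2}e^{-4\pi^2n^2(t'-r+\sigma)}\,dq\,dt',\qquad\sigma=\frac{(t'-r)(t'+r-2q)}{2(t'-q)} .
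\]
By scaling, this symbol equals $r^{1/2}\lambda(n^2r)$, where $\lambda$ is positive, bounded and continuous, with $\lambda(0)=72c_0$.

The only resonance among the three frequencies is $1+k=k+1$. With $E_k=4\pi^2(1+k^2+(k+1)^2)$, we get
\[
\mathfrak m_k=\frac12\int_0^\infty r^{1/2}e^{-E_kr}\big(\lambda(r)+\lambda(k^2r)+\lambda((k+1)^2r)-72c_0\big)\,dr .
\]
Substituting $r=\rho/k^2$ shows that
\[
\lim_{k\to\infty}k^3\mathfrak m_k=\int_0^\infty\rho^{1/2}e^{-8\pi^2\rho}\lambda(\rho)\,d\rho>0 .
\]
Choose $k$ with $\mathfrak m_k>0$, and then choose $\eta$ small. Then $\liminf_N\langle m_{w_N}(t)\rangle$ is bounded below by a positive constant on $(0,1]$. Since $w_N(t)\to0$ and $m_0=0$, the criterion \eqref{eq:crit} fails for $w=0$. Hence $\Phi(w_N(0))$ does not converge in probability to $\Phi(0)$.
\end{proof}

\end{document}
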